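# Causal inference for N-of-1 trials with few crossovers and no stationarity

Claude

*Autonomous unpublished manuscript*

## Abstract

An N-of-1 trial has to separate the effect of a treatment from the natural history of one patient. Existing guarantees achieve this by modeling the natural history, usually as stationary, or by crossing over many times, which an irreversible therapy does not allow. We determine how accurately an individual effect can be estimated when the natural history is arbitrary and at most $K$ crossovers are permitted. Consider a trial of length $t$, a stable additive effect and a washout of length $m$, and put $D=t/(Km)$. For bounded natural histories, the minimax mean squared error over all designs and estimators is of order $1/(K\log^3D)$. If only the variance is bounded, by $\sigma^2$, it is asymptotic to $\pi^2\sigma^2/(K\log^2D)$. A single crossover at a random time therefore permits consistent estimation, whereas no non-randomized schedule does. The first rate requires a nonlinear estimator and comes with confidence sets that are valid in finite samples. We also consider an irreversible therapy whose effect varies arbitrarily over time. The limiting minimax risk for any weighted average of the patient's effects is then $\sigma^2$ times the squared norm of the Hankel matrix of the weights.

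## 1 Introduction

An N-of-1 trial compares treatments within one individual. Its basic difficulty is that the treatments are given at different times, and the patient's condition would have changed between those times anyway.

Piccininni, Stensrud, Shahn and Konigorski [1] gave these trials a formal causal foundation. They identify individual-specific effects under stationarity conditions, with time trends either measured or captured by a specified model, and they show that randomization is then unnecessary. A second approach leaves the natural history unrestricted and relies on randomizing many periods [2–5]. Its mean squared error is of the order of one over the number of periods, so its guarantees require many crossovers.

Clinical N-of-1 trials seldom have many crossovers. Individualized genetic therapies, which [1] singles out as a direction for future work, may have only one: the patient is observed, treated, and never returns to the untreated state. Stationarity is also hard to defend in a progressive disease. Neither approach then says whether the effect in that patient can be learned at all.

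We show that it can, and we find the best possible accuracy. Write $D$ for the time available per crossover, measured in washout periods. Our results are as follows.

| Natural history | Treatment effect | Minimax mean squared error |
|---|---|---|
| Any sequence in $[0,1]$ | Stable, $K$ crossovers | $\asymp 1/(K\log^3D)$ |
| Any process with variance at most $\sigma^2$ | Stable, $K$ crossovers | $\sim\pi^2\sigma^2/(K\log^2D)$ |
| Any process with variance at most $\sigma^2$ | Arbitrary and irreversible, averaged with weights $w$ | $\to\sigma^2\lVert\Gamma_w\rVert^2$ |

Here $\Gamma_w$ is the Hankel matrix of the weights. The lower bounds allow treatment to depend on past outcomes. The upper bounds use schedules drawn at baseline.

### 1.1 Aim

Our aim is to find the limits of causal inference in one individual when the number of crossovers is limited and nothing is assumed about trend or autocorrelation.

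Sections 2 to 4 introduce the notation, the causal model and the estimands. Section 5 treats bounded natural histories, and Section 6 treats finite variance. Section 7 removes all assumptions on the effect of an irreversible therapy. Section 8 discusses randomization, and Section 9 concludes. Proofs are in Appendices A to E.

### 1.2 Related work

Bojinov, Simchi-Levi and Zhao [2], Hu and Wager [3] and Hu [4] study switchback experiments with arbitrary trends. They allow the effect to vary and estimate its average over the whole study. Liang and Recht [5] combine a time-invariant effect with an adversarial baseline. Guo and Liang [6] optimize designs under independent errors. None of these works gives consistency for an arbitrary natural history with a fixed number of crossovers. Randomizing the time at which an intervention starts goes back to Edgington [7], who used it to obtain a valid test.

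Drucker [8] and Qiao and Valiant [9] showed that the average of an arbitrary bounded sequence over a randomly chosen future window can be predicted, with optimal squared error of order $1/\log t$. We share with them the idea that a bounded sequence cannot be rough at every time scale. Sections 5 and 6 combine all scales instead of sampling one.

Dekel, Ding, Koren and Peres [10] used a multiscale random walk to prove a regret lower bound of order $t^{2/3}/\log t$ for bandits with switching costs. The lower bound in Theorem 1 adapts their construction, and we claim no novelty for it. The contribution of that theorem is an estimator that attains the bound, including its logarithmic factor.

We also draw on classical analysis. The linear estimator of Section 6 is a discrete Hilbert transform, and Lukács [11] showed that conjugate series recover jumps. The exponential estimate in Appendix B is in the spirit of Makarov's estimate for Bloch functions [12]. Grenander [13] solved minimax prediction for *stationary* processes of bounded variance in terms of a Hankel-type operator. Theorem 3 uses his least favorable moving average together with Nehari's theorem [14]. It shows that a random start attains the same value without stationarity and that no adaptive start improves on it.

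## 2 Notation and terminology

One individual is observed at times $k=1,\dots,t$. The treatment is $A_k\in\{0,1\}$, with $A_0=0$, and the outcome is $Y_k$. A *crossover* is a time $k$ with $A_k\ne A_{k-1}$. We write $Y_k^{\bar a_k}$ for the counterfactual outcome under the treatment history $\bar a_k$. As in [1], every statement is conditional on the individual's baseline characteristics $U$.

The *natural history* is the path under no treatment, $b_k=Y_k^{\bar 0_k}$. The letters $c$ and $C$ denote positive universal constants whose values may change from line to line. Logarithms are natural.

## 3 Causal model

### 3.1 Treatment assignment mechanism

A *trial* consists of an assignment rule and an estimator. The treatment $A_k$ may be any function of the earlier data and of a random seed, subject to there being at most $K\ge1$ crossovers. The seed is independent of the counterfactual outcomes. The schedule is *assigned at baseline* if it depends on the seed only. The observed outcome is $Y_k=Y_k^{\bar A_k}$.

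When $K=1$, treatment is started once and never withdrawn.

### 3.2 Data generating mechanism for the outcome

Except in Section 7, we make the following assumption.

**Assumption 1 (stable effect).** There are an unknown number $\tau$ and a known integer $m\ge1$ such that, for $x\in\{0,1\}$,
$$Y_k^{\bar a_k}=b_k+\tau x\qquad\text{whenever }a_j=x\text{ for all }\max(1,k-m+1)\le j\le k .$$

All other counterfactual outcomes are unrestricted. Carryover can thus take any form during washout, and $m=1$ means that there is none. For an irreversible therapy, $m$ bounds the time needed to reach the full effect.

We consider two classes of natural histories.

* **Bounded:** $0\le b_k\le1$ for all $k$.
* **Finite variance:** $\mathbb E(b_k-\mu)^2\le\sigma^2$ for all $k$, for some unknown constant $\mu$.

### 3.3 Interpretation of the causal model

The sequence $b$ contains everything other than the treatment: disease progression, unmeasured time-varying covariates, seasonality and measurement error. It may have trends, jumps and any dependence over time. In the second class, deterministic trends count toward $\sigma^2$.

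The model does require that outcomes do not anticipate a future crossover. In practice this calls for concealing the schedule.

## 4 Causal estimands

Under Assumption 1, the individual causal effect $Y_k^{\bar1_k}-Y_k^{\bar0_k}$ equals $\tau$ at every time. So does the $U$-CATE of [1]. We study the minimax risks
$$\mathcal R_{\rm bd},\ \mathcal R_{\rm var}=\inf_{\text{trials}}\ \sup\ \mathbb E(\hat\tau-\tau)^2,$$
where the supremum is over all models that satisfy Assumption 1 and whose natural history lies in the bounded class or the finite-variance class, respectively. We put $D=t/(Km)$.

Washout can be removed from the problem. If treatment is held constant on blocks of $m$ times and only the last outcome of each block is kept, the result is a trial with $N=\lfloor t/m\rfloor$ times and no carryover. Appendix A shows that this loses at most one time point. The trials below are described on this coarser time scale.

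## 5 Inference under a bounded natural history

**Theorem 1.** For all $t,K,m$ with $D\ge4$,
$$\frac{c}{K\log^3D}\ \le\ \mathcal R_{\rm bd}\ \le\ \frac{C}{K\log^3D}.$$
The upper bound is attained with a schedule assigned at baseline. The lower bound holds even if all counterfactual outcomes lie in $[0,1]$.

When $D$ is bounded, this is the familiar order $m/t$. When $K=1$, the root mean squared error is of order $\{\log(t/m)\}^{-3/2}$, uniformly over natural histories.

The following trial attains the upper bound. Put $Q=4096$ and $K'=\lceil K/2\rceil$. Let $J\ge0$ be the largest integer with $K'(Q^{2J}+1)\le N$, and put $n=Q^{2J}$. Take $K'$ consecutive segments of $n+1$ times each.

In segment $i$, draw $S_i$ uniformly from $\{1,\dots,n\}$ and draw a fair sign $d_i$, all independently, except that $d_1=1$. If $d_i=1$, give control up to position $S_i$ and treatment afterwards. If $d_i=-1$, do the reverse. Keep the treatment unchanged after the last segment. There are at most $1+2(K'-1)\le K$ crossovers.

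Suppose that $J\ge1$. Numbering times within segment $i$, define for $l=1,\dots,J$
$$X_{il}=\log\frac{\sum_{k>S_i}\exp\{JY_k-(k-S_i-1)/Q^l\}}{\sum_{k\le S_i}\exp\{JY_k-(S_i-k)/Q^l\}} .$$
The estimator $\hat\tau$ is the unique root of the decreasing function
$$T(\theta)=\sum_{i=1}^{K'}\sum_{l=1}^J\tanh\frac{d_iX_{il}-J\theta}{2}.\tag{1}$$

Informally, $X_{il}/J$ compares a soft maximum of the outcomes just after the crossover with one just before it, at time scale $Q^l$. Maxima over nested windows are monotone, so they can move by at most one in total over the $J$ scales. A typical comparison therefore has error of order $1/J$. Because the crossover time is random, the errors at different scales nearly cancel, which gains a further factor $\sqrt J$. Appendix B proves both effects.

The same statistic gives confidence sets. For $\theta\in[-1,1]$, the number $T(\theta)$ is the value of $T(0)$ computed from the corrected series $Y-\theta A$. Hold that series fixed and redraw the $S_i$ and $d_i$. Retain $\theta$ if the redrawn statistic is at least $|T(\theta)|$ in absolute value with probability greater than $\alpha$.

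**Corollary 1.** Suppose that $J\ge1$ and $|\tau|\le1$. The retained set contains $\tau$ with probability at least $1-\alpha$. If $\log(2/\alpha)\le cK\log D$, then with probability at least $1-2\alpha$ its diameter is at most
$$C\sqrt{\frac{\log(2/\alpha)}{K\log^3D}} .$$

## 6 Inference under a natural history with finite variance

**Theorem 2.** As $D\to\infty$, uniformly in $K$ and $m$,
$$\mathcal R_{\rm var}=\frac{\pi^2\sigma^2}{K\log^2D}\left\{1+O\!\left(\frac{\log\log D}{\log D}\right)\right\}.$$
This value is attained by a schedule assigned at baseline and a linear estimator that does not use $\mu$ or $\sigma$.

The building block is a weighted before–after comparison. For an integer $n\ge1$, let
$$h_j=\frac1{j-1/2}-\frac1n\quad(j=1,\dots,n),\qquad W=\sum_{j=1}^nh_j\ \ge\ \log n .$$
In a segment of $M\ge2n$ times, start treatment after a time $S$ drawn uniformly from $\{n,\dots,M-n\}$, and compute
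$$\hat\tau=\frac1W\sum_{j=1}^nh_j\,(Y_{S+j}-Y_{S+1-j}).\tag{2}$$
Appendix D shows that
$$\mathbb E(\hat\tau-\tau)^2\le\frac{\pi^2\sigma^2}{W^2}\cdot\frac{M}{M-2n+1}.\tag{3}$$
For example, take one year of daily measurements, immediate onset and $n=60$. The root mean squared error is then at most $0.76\sigma$, whatever the natural history. For general $K$, the optimal trial averages such comparisons.

Theorem 2 shows that a conservative washout is cheap. Multiplying $m$ by $D^\gamma$, for fixed $\gamma<1$, raises the risk only by the asymptotic factor $(1-\gamma)^{-2}$. Its proof also shows that the nonlinearity in (1) is necessary.

**Corollary 2.** Suppose that the schedule is assigned at baseline and that, given the seed, the estimator is affine in the outcomes. Then its worst-case risk over bounded natural histories is at least $\{1-o(1)\}\pi^2/(8K\log^2D)$ as $D\to\infty$.

## 7 Irreversible therapies with arbitrary effects

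We now take $K=1$ and drop Assumption 1. Let $S\le t-n$ be the last untreated time, which the investigator may choose adaptively. Outcomes up to $S$ equal the natural history. Outcomes after $S$ are unrestricted, so the effect may be delayed, may wane or may change sign.

For real weights $w_1,\dots,w_n$, the estimand is the weighted effect of the therapy actually received,
$$\tau_w=\sum_{j=1}^nw_j\,(Y_{S+j}-b_{S+j}).$$
Let $\mathcal R_w(t)$ be the minimax risk for $\tau_w$ over the finite-variance class. Let $\Gamma_w=(w_{p+i+1})_{0\le p,i<n}$, where $w_j=0$ for $j>n$, and let $\|\Gamma_w\|$ be its operator norm.

**Theorem 3.**

1. For every $t\ge n$, $\mathcal R_w(t)\ge\sigma^2\|\Gamma_w\|^2$. Moreover, $\mathcal R_w(t)\to\sigma^2\|\Gamma_w\|^2$ as $t\to\infty$, and the limit is attained by uniformly random starts and linear estimators.
2. The minimum of $\|\Gamma_w\|$ over weights that sum to one is asymptotic to $\pi/\log n$ as $n\to\infty$. For $w_j=h_j/W$, the estimator (2) of $\tau_w$ satisfies (3).
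3. If the weights are nonnegative and sum to one, the minimax risk is at least $c/\log^2(2n)$ even when all outcomes lie in $[0,1]$.

This determines which endpoints can be learned from one patient. The effect at a single prespecified visit has $\|\Gamma_w\|=1$. The plain average over follow-up has $\|\Gamma_w\|\ge1/2$, as is seen by testing the matrix on a constant vector. Neither can be estimated consistently, however long the study.

An average that gives roughly equal weight to each doubling of time since treatment can be estimated consistently, with no assumption on the effect. Comparing part 3 with Theorem 1 shows that, for bounded outcomes, stability of the effect is worth exactly one logarithmic factor in the risk.

## 8 Randomization

Without stationarity, randomization is necessary for any number of crossovers. Take a deterministic trial, possibly response-adaptive, and let $a$ be the treatment sequence it produces when every outcome equals $1/2$. Consider the two models without carryover given by $\tau=\pm1/2$ and $b_k=1/2-\tau a_k$. Both are bounded and both generate these data. The worst-case risk is therefore at least $1/4$. Taking $\tau=\pm2\sigma$ gives the bound $4\sigma^2$ in the finite-variance class.

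In [1], stationarity makes randomization dispensable. Theorems 1 to 3 give a converse for the estimands considered here: one random start time makes stationarity dispensable, at the rates stated.

## 9 Conclusion

We have determined how the accuracy of an N-of-1 trial depends on its length, its washout and its number of crossovers when the natural history is arbitrary. Each crossover at a random time provides a comparison at every time scale between the washout and the period length. This is why a single crossover suffices for consistency, even for an irreversible therapy.

The lower bounds matter as much as the upper bounds. With a fixed number of crossovers, accuracy improves only logarithmically with follow-up. Any claim of faster convergence must rest on further assumptions about the natural history.

### 9.1 Future work

The constants in Theorem 1 are large and have not been optimized. At realistic study lengths, the estimator (2) is the one with a useful explicit guarantee. The exact constant for bounded natural histories is open.

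Theorems 1 and 2 also require an exactly additive effect, which excludes most models for binary outcomes. Theorem 3 has no such restriction. Non-adherence and missing outcomes are not covered.

## Appendix A

We show that, for either class of natural histories,
$$\mathcal R(\lceil t/m\rceil,K,1)\le\mathcal R(t,K,m)\le\mathcal R(\lfloor t/m\rfloor,K,1),$$
where the arguments are the length, the number of crossovers and the washout.

The second inequality is the blocking described in Section 4.

For the first, take a model $(b',\tau)$ of length $\lceil t/m\rceil$ without carryover. For $k$ in the $i$th block of $m$ times, define
$$Y_k^{\bar a_k}=b'_i+\tau a_{(i-1)m+1}.$$
This model satisfies Assumption 1, because the first time of the block is among the last $m$ times. Any trial in this model can be simulated in the shorter one by giving treatment $A_{(i-1)m+1}$ at time $i$. Doing so adds no crossovers.

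In Appendices B to D we therefore take $m=1$ and length $N$, with $N=\lfloor t/m\rfloor$ for upper bounds and $N=\lceil t/m\rceil$ for lower bounds.

## Appendix B

We prove the upper bound in Theorem 1 and Corollary 1. We condition on $b$ throughout.

### A single segment

Put $\kappa=4+2\log Q$, and note that $Q\ge128(\kappa+1)$. Let $J\ge1$ and $n=Q^{2J}$, and fix numbers $f_1,\dots,f_{n+1}\in[1,e^{3J}]$. For $1\le l\le J$, put $\ell_l=Q^l$ and $\rho_l=e^{-1/\ell_l}$. For $1\le s\le n$, define
$$L_l(s)=\sum_{k\le s}\rho_l^{s-k}f_k,\qquad R_l(s)=\sum_{k>s}\rho_l^{k-s-1}f_k,\qquad x_l(s)=\log\frac{R_l(s)}{L_l(s)},$$
and $Z(s)=\sum_l\tanh\{x_l(s)/2\}$. Let $S$ be uniform on $\{1,\dots,n\}$.

**Lemma B.**

(a) $\mathbb P(|Z(S)|>u)\le Ce^{-cu^2/J}$ for all $u>0$.

(b) There are indicators $\chi_1,\dots,\chi_J$, which are functions of $S$, such that $\mathbb P(\chi_l=1\mid\chi_{l+1},\dots,\chi_J)\le1/16$ and at least $3J/4-\sum_l\chi_l$ levels $l$ satisfy $|x_l(S)|\le2Q$.

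*Preliminaries.* For $s\in\mathbb Z$, let $V_l(s)=\sum_k\rho_l^{|s-k|}f_k$, and let $V_{J+1}=\sum_kf_k$. Define
$$\Delta_l(s)=\log\frac{V_{l+1}(s)}{V_l(s)}\ge0,\qquad G_l(s)=\ell_l\log\frac{V_l(s+1)}{V_l(s)},\qquad G_{J+1}=0 .$$
For $1\le s\le n$ we have $V_1(s)\ge1$, so telescoping gives
$$\sum_{l=1}^J\Delta_l(s)\le\log\{(n+1)e^{3J}\}\le\kappa J.\tag{B1}$$

Clearly $|G_l|\le1$. Also $V_l(s+1)+V_l(s-1)\le2\cosh(1/\ell_l)V_l(s)$. The inequality of arithmetic and geometric means then gives the one-sided bound
$$G_l(s)-G_l(s-1)\le2\ell_l\log\cosh(1/\ell_l)\le1/\ell_l.\tag{B2}$$

Put $H_l=G_l-G_{l+1}/Q$. Then $|H_l|\le2$ and
$$H_l(s)=-\ell_l\{\Delta_l(s+1)-\Delta_l(s)\}.\tag{B3}$$

For $1\le s\le n$, we have $V_l(s)=L_l+\rho_lR_l$ and $V_l(s+1)=\rho_lL_l+R_l$. Hence
$$G_l=\frac{R_l-L_l}{R_l+L_l}+O(1/\ell_l)=\tanh(x_l/2)+O(1/\ell_l).$$
It follows that $Z^*=\sum_lH_l$ satisfies $Z^*=(1-1/Q)Z+O(1)$ on $\{1,\dots,n\}$.

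*Proof of (a).* Fix $0<\varepsilon\le1/4$. Define a summable function on $\mathbb Z$ by
$$q_{J+1}(s)=\begin{cases}e^{\varepsilon(s-1)/\ell_J},&s<1,\\1,&1\le s\le n,\\0,&s>n.\end{cases}$$
For $l=J,\dots,1$, let $q_l=q_{l+1}\exp(\varepsilon H_l-2\varepsilon^2\Delta_l)$. We claim that
$$\sum_sq_l(s)\le e^{4\varepsilon^2}\sum_sq_{l+1}(s).\tag{B4}$$

Write $q=q_{l+1}$. The sum $\sum_{i>l}H_i$ is a combination of the $G_i$, $i>l$, with coefficients in $[0,1]$. By (B2) and (B3), for $s\le n$,
$$\log q(s)-\log q(s-1)\le\frac\varepsilon{\ell_J}+(\varepsilon+4\varepsilon^2)\sum_{i=l+1}^J\frac1{\ell_i}\le\frac{2\varepsilon}{\ell_l}.$$
Since $1-e^{-y}\le y$, and $q$ vanishes beyond $n$, we obtain
$$q(s)-q(s-1)\le(2\varepsilon/\ell_l)\,q(s)\qquad\text{for all }s\in\mathbb Z.$$

Let $F=1-e^{-2\varepsilon^2\Delta_l}$, which takes values in $[0,1]$. By convexity of the exponential and (B3),
$$\{1-F(s)\}\,\varepsilon H_l(s)\le\frac{\ell_l}{2\varepsilon}\{F(s)-F(s+1)\}.$$
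Multiplying by $q(s)$ and summing by parts gives
$$\sum_sq\,(1-F)\,\varepsilon H_l\le\frac{\ell_l}{2\varepsilon}\sum_sF(s)\{q(s)-q(s-1)\}\le\sum_sqF .$$
Thus $\sum_sq\,(1-F)(1+\varepsilon H_l)\le\sum_sq$. Since $e^y\le(1+y)e^{y^2}$ for $|y|\le1/2$, the claim (B4) follows.

Iterate (B4), and use (B1) and $\sum_sq_{J+1}(s)\le n+\ell_J/\varepsilon$. This gives
$$\mathbb E\,e^{\varepsilon Z^*(S)}\le(1+Q^{-J}/\varepsilon)\exp\{(2\kappa+4)\varepsilon^2J\}.$$
For $\sqrt J\le u\le2J$, choose $\varepsilon=u/\{2(2\kappa+4)J\}$. The prefactor is then bounded, and Markov's inequality gives $\mathbb P(Z^*(S)>u)\le Ce^{-cu^2/J}$. The bound is trivial for smaller $u$, and $Z^*\le2J$ covers larger $u$.

Reversing the order of $f_1,\dots,f_{n+1}$ changes the sign of $Z^*$ and preserves the law of $S$. This gives the lower tail, and (a) follows.

*Proof of (b).* Fix $l$ and write $\ell=\ell_l$ and $\rho=\rho_l$. Suppose that $x_l(s)<-2Q$ and $0\le j\le Q\ell$. Then
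$$V_l(s+j)\le\rho^jL_l(s)+\rho^{1-j}R_l(s)\le2\rho^jL_l(s),$$
whereas $V_{l+1}(s+j)\ge e^{-1}V_{l+1}(s)\ge e^{-1}L_l(s)$. Hence $\Delta_l(s+j)>j/\ell-2$.

If instead $x_l(s)>2Q$, then in the same way $V_l(s-j)\le2\rho^jR_l(s)$ and $V_{l+1}(s-j)\ge e^{-1}\rho R_l(s)$. Hence $\Delta_l(s-j)>j/\ell-2$.

Let $E_l^\pm=\{s:\pm x_l(s)>2Q,\ \Delta_l(s)\le4\kappa\}$. By the two bounds just proved, any two points of $E_l^+$ within distance $Q\ell$ of each other are within distance $(4\kappa+2)\ell$. The same holds for $E_l^-$.

For $1\le l\le J+1$, partition $\{1,\dots,n\}$ into consecutive cells of length $Q^l$. In each cell of length $Q^{l+1}$, the set $E_l^+\cup E_l^-$ meets at most $8(\kappa+1)\le Q/16$ of the $Q$ subcells.

Let $\chi_l$ indicate that the cell of length $Q^l$ containing $S$ meets $E_l^+\cup E_l^-$. Given the cell of length $Q^{l+1}$ containing $S$, which determines $\chi_{l+1},\dots,\chi_J$, this event has probability at most $1/16$.

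By (B1), at least $3J/4$ levels have $\Delta_l(S)\le4\kappa$. Each of them has $|x_l(S)|\le2Q$ or $\chi_l=1$. ∎

### The estimator

If $J=0$, then $D\le C$ and each segment has two times. Average the $K'$ differences between the treated and the control outcome. Their errors are at most one in absolute value, and the random signs make the cross terms vanish. The risk is at most $1/K'$, as required.

Now let $J\ge1$, so that $J\asymp\log D$. Apply Lemma B in segment $i$ with $f_k=e^{Jb_k}$, and denote the resulting values at $S_i$ by $x_{il}$ and $Z_i$. Assumption 1 gives $d_iX_{il}=d_ix_{il}+J\tau$. Therefore
$$\Phi(y):=T(\tau+y/J)=\sum_{i,l}\tanh\frac{d_ix_{il}-y}2,\qquad\Phi(0)=\sum_id_iZ_i .$$
The terms $d_iZ_i$ are independent and sub-Gaussian, and all but the first are symmetric. Thus
$$\mathbb P(|\Phi(0)|>u)\le Ce^{-cu^2/(K'J)}.\tag{B5}$$

By part (b) and the Azuma–Hoeffding inequality, outside an event of probability $e^{-cK'J}$ at least $K'J/2$ pairs $(i,l)$ have $|x_{il}|\le2Q$. The derivative of $\tanh(x/2)$ is at least $e^{-|x|}/2$. So, outside that event,
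$$-\Phi'(y)\ge cK'J\qquad\text{for }|y|\le1.\tag{B6}$$

Since $\Phi$ is decreasing and vanishes at $J(\hat\tau-\tau)$, (B5) and (B6) give
$$\mathbb P(|\hat\tau-\tau|>v/J)\le Ce^{-cK'Jv^2}\qquad(0<v\le1).$$
The root of $\Phi$ is at most $\max|x_{il}|\le J+\log n$ in absolute value, so $|\hat\tau-\tau|\le C$ always. Integrating the tail bound yields
$$\mathbb E(\hat\tau-\tau)^2\le\frac C{K'J^3}+Ce^{-cK'J}\le\frac C{K\log^3D}.$$

### Confidence sets

At $\theta=\tau$ the corrected series is $b$, which does not depend on the schedule. The randomization test is therefore valid, and this proves coverage.

For any $\theta\in[-1,1]$, the corrected series $b+(\tau-\theta)A$ has range at most three. Multiplying $f$ by a constant does not change $x_l$, so Lemma B(a) applies to this series. Hence (B5) holds for the redrawn statistic, and every retained $\theta$ satisfies
$$|T(\theta)|\le u_\alpha:=C\sqrt{K'J\log(2/\alpha)} .$$

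Let $\log(2/\alpha)\le cK\log D$ with $c$ small enough. With probability at least $1-2\alpha$, both (B6) and $|\Phi(0)|\le u_\alpha$ hold. Moreover, $2u_\alpha$ is smaller than the right side of (B6). Monotonicity of $\Phi$ then gives $J|\theta-\tau|\le Cu_\alpha/(K'J)$ for every retained $\theta$. This proves Corollary 1. ∎

## Appendix C

We prove the lower bound in Theorem 1, following the idea of [10].

Let $J=\lceil\log_2(N/K)\rceil$ and $\gamma=1/\{4(J+1)\}$. Consider the dyadic intervals $I$ of lengths $1,2,\dots,2^J$ that meet $\{1,\dots,N\}$. Give them independent variables $\xi_I$ with density $p(u)=\cos^2(\pi u/2)$ on $[-1,1]$, and set
$$b_k=\tfrac12+\gamma\sum_{I\ni k}\xi_I\in[\tfrac14,\tfrac34].$$
We compare $\tau=0$ with $\tau=\delta$, where $\delta^2=\gamma^2/\{4K(J+1)\}$. All counterfactual outcomes lie in $[0,1]$.

Let $A(I)$ be the treatment at the first time of $I$. Put $e_I=A(I)$ if $I$ has length $2^J$, and $e_I=A(I)-A(\text{parent of }I)$ otherwise. Then $A_k=\sum_{I\ni k}e_I$.

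There are at most $K$ intervals of length $2^J$. For a shorter interval, $e_I\ne0$ requires that $I$ is a right half and that a crossover occurs in its parent. So at most $K(J+1)$ of the $e_I$ are nonzero.

Reveal $\eta_I=\xi_I+\tau e_I/\gamma$ at the first time of $I$, after the treatment at that time has been chosen. These variables determine the data, because $Y_k=\frac12+\gamma\sum_{I\ni k}\eta_I$. Each $e_I$ is known before $\eta_I$ is revealed.

Since $\int\{(\sqrt p)'\}^2=\pi^2/4$, the conditional Hellinger affinity between the two laws of $\eta_I$ is at least $1-\pi^2\delta^2e_I^2/(8\gamma^2)$. Dividing the geometric mean of the two conditional densities by this affinity gives a probability density at each step. The affinity of the joint laws $P_0$ and $P_\delta$ is therefore at least the smallest possible product of the conditional affinities. That product is at least
$$1-\frac{\pi^2\delta^2K(J+1)}{8\gamma^2}=1-\frac{\pi^2}{32}>\frac23 .$$

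By Le Cam's inequality, $\int\min(dP_0,dP_\delta)\ge\frac12(\frac23)^2=\frac29$. Since $a^2+(a-\delta)^2\ge\delta^2/2$ for every $a$, one of the two risks is at least $\delta^2/18$. Finally, $\delta^2=1/\{64K(J+1)^3\}$ and $J+1\le C\log D$. ∎

## Appendix D

We prove (3), Theorem 2 and Corollary 2.

### Upper bound

The error of (2) is $e(S)/W$, where
$$e(s)=\sum_{j=1}^nh_j(b_{s+j}-b_{s+1-j}).$$
This filter annihilates constants, and the modulus of its frequency response is $2|\sum_jh_j\sin\{(j-\tfrac12)\omega\}|$.

Now $h_j=\frac2{2j-1}\bigl(1-\frac{2j-1}{2n}\bigr)$. The sum is therefore twice a Fejér mean of $\sum_{k\text{ odd}}\sin(k\omega/2)/k$, which is the Fourier series of a square wave of height $\pi/4$. So the modulus is at most $\pi$. Parseval's identity gives
$$\sum_{s=n}^{M-n}e(s)^2\le\pi^2\sum_{k=1}^M(b_k-\mu)^2,$$
which proves (3).

Let $\bar e$ be the average of $e(s)$ over $n\le s\le M-n$. For each $j$, the sum over $s$ telescopes to at most $2(2j-1)$ terms of the form $\pm(b_k-\mu)$. Since $(2j-1)h_j\le2$,
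$$(\mathbb E\bar e^{\,2})^{1/2}\le\frac{4n\sigma}{M-2n+1}.\tag{D1}$$

For general $K$ and large $D$, put
$$r=\lceil\log D\rceil,\qquad K'=K-\lfloor K/(r+1)\rfloor,\qquad M=\lfloor N/K'\rfloor,\qquad n=\lfloor M/r\rfloor .$$
Take $K'$ segments of length $M$, each with one independently placed crossover. Arrange them in consecutive groups of $r$, the last possibly smaller. Directions alternate within a group. The first group starts with control, and each later group starts with an independent fair coin. There are at most $K'+\lceil K'/r\rceil-1\le K$ crossovers.

Average the $K'$ estimates (2), each multiplied by its direction $d_i$. Given $b$, cross terms between groups vanish because of the coins, and the $S_i$ are independent. By the Cauchy–Schwarz inequality within groups, (3) and (D1),
$$\mathbb E\Bigl\{\sum_id_ie_i(S_i)\Bigr\}^2\le\sum_i\mathbb E\,e_i(S_i)^2+r\sum_i\mathbb E\,\bar e_i^{\,2}\le K'\pi^2\sigma^2\{1+O(1/r)\}.$$
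Divide by $(K'W)^2$. Since $K'\ge Kr/(r+1)$ and $W\ge\log D-O(\log\log D)$, the upper bound follows.

### Lower bound

Put $D'=N/K$. Let $b$ be a centered stationary Gaussian sequence with spectral density
$$s(\omega)=\frac v{|\omega|+1/D'}\quad(|\omega|\le\pi),\qquad v=\frac{\pi\sigma^2}{\log(1+\pi D')} .$$
Its variance is $\int s\,d\omega/2\pi=\sigma^2$. Let $\Sigma$ be the covariance matrix of $(b_1,\dots,b_N)$, and give $\tau$ an independent $N(0,\nu)$ prior.

Given the seed, each treatment is a function of earlier outcomes. The likelihood is therefore the Gaussian density of $Y-\tau A$, and the posterior variance of $\tau$ is $(1/\nu+A^\top\Sigma^{-1}A)^{-1}$. Letting $\nu\to\infty$ gives
$$\mathcal R_{\rm var}\ge1\big/\max_AA^\top\Sigma^{-1}A,$$
where the maximum is over sequences with at most $K$ crossovers.

Extend such a sequence to $a$ on $\mathbb Z$ by $a_k=0$ for $k\le0$ and $a_k=A_N\{1-(k-N)/D'\}_+$ for $k>N$. Then $\|a\|^2\le2N$. The Cauchy–Schwarz inequality gives
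$$A^\top\Sigma^{-1}A=\sup_{z\in\mathbb R^N}\frac{(z^\top A)^2}{z^\top\Sigma z}\le\int\frac{|\hat a(\omega)|^2}{s(\omega)}\frac{d\omega}{2\pi}.$$
Write $\nabla_ja=a_{\cdot+j}-a$. From the Fourier series $|\omega|=\frac2\pi\sum_{j\ge1\text{ odd}}|1-e^{ij\omega}|^2/j^2$, the last integral equals
$$\frac1v\Bigl\{\frac2\pi\sum_{j\ge1\text{ odd}}\frac{\|\nabla_ja\|^2}{j^2}+\frac{\|a\|^2}{D'}\Bigr\}.$$

Write $a=a^\circ-g$, where $a^\circ$ keeps the value $A_N$ for all $k\ge N$ and $g$ is the linear ramp. Then
$$|\nabla_ja^\circ|\le1,\qquad\|\nabla_ja^\circ\|_1\le jK,\qquad|\nabla_jg|\le j/D',\qquad\|\nabla_jg\|_1\le j .$$
Hence $\|\nabla_ja\|^2\le jK(1+3j/D')$. We use this for $j\le D'$, and we use $\|\nabla_ja\|^2\le8N$ for $j>D'$. Since the sum of $1/j$ over odd $j\le D'$ is $\frac12\log D'+O(1)$,
$$A^\top\Sigma^{-1}A\le\frac Kv\Bigl\{\frac{\log D'}\pi+O(1)\Bigr\}=\frac{K\log^2D}{\pi^2\sigma^2}\Bigl\{1+O\Bigl(\frac1{\log D}\Bigr)\Bigr\}.$$
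This completes the proof of Theorem 2. ∎

### Affine estimators

For the trials in Corollary 2, the risk depends on $b$ only through its mean and covariance. Let $\Omega$ have density proportional to $s$, and let $\Theta$ be an independent uniform angle. The sequence $b_k=\frac12+\frac12\cos(\Omega k+\Theta)$ lies in $[0,1]$. It has the same mean and covariance as the Gaussian sequence above with $\sigma^2=1/8$, shifted by $1/2$. The Gaussian lower bound therefore applies. ∎

## Appendix E

We prove Theorem 3.

### Lower bound in part 1

Let $\xi$ be a unit vector with $\|\Gamma_w\xi\|=\|\Gamma_w\|$, and let $(\epsilon_k)_{k\in\mathbb Z}$ be independent standard normal variables. Set
$$b_k=\sigma\sum_{i=0}^{n-1}\xi_i\epsilon_{k-i},$$
and let every post-treatment outcome be zero.

The time $S$ is a stopping time for the filtration generated by the seed and the $\epsilon_k$, and all the data are known at time $S$. The variables $\epsilon_{S+1},\epsilon_{S+2},\dots$ are independent standard normal variables, independent of that information. They contribute
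$$-\sigma\sum_{p=0}^{n-1}(\Gamma_w\xi)_p\,\epsilon_{S+p+1}$$
to $\tau_w$, and the rest of $\tau_w$ is determined at time $S$. Every estimator thus has risk at least $\sigma^2\|\Gamma_w\|^2$.

### Upper bound in part 1

Nehari's theorem [14] states that $\|\Gamma_w\|$ is the infimum of $\|F\|_\infty$ over bounded functions $F(\omega)\sim\sum_{j\in\mathbb Z}f_je^{ij\omega}$ with $f_j=w_j$ for all $j\ge1$.

Fix $\varepsilon>0$. Replacing the coefficients by their real parts, or passing to a Fejér mean, does not increase the norm. Take a Fejér mean of high order and restore the $n$ prescribed nonzero-range coefficients $f_1,\dots,f_n$. This gives an admissible trigonometric polynomial $F$ with real coefficients and $\|F\|_\infty\le\|\Gamma_w\|+\varepsilon$.

We next arrange that the coefficients sum to zero. Let $P(\omega)=\eta/\{1-(1-\eta)e^{-i\omega}\}$, where $0<\eta<1$. Its coefficients are supported on $j\le0$, and it satisfies $P(0)=1$ and $|1-P|\le1$. As $\eta\to0$, it tends to zero uniformly outside any neighborhood of $0$. By continuity of $F$, for small $\eta$,
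$$\|F-F(0)P\|_\infty\le\|\Gamma_w\|+2\varepsilon .$$

Truncate the series of $P$ far out, and move the removed mass to $j=0$. We obtain real numbers $(f_j)_{-d<j\le n}$ with $f_j=w_j$ for $j\ge1$ and $\sum_jf_j=0$, whose frequency response is bounded by $\|\Gamma_w\|+3\varepsilon$.

Draw $S$ uniformly from $\{d,\dots,t-n\}$, and use the estimator $\sum_jf_jY_{S+j}$. Its error is $\sum_jf_j(b_{S+j}-\mu)$, whatever the effect of the therapy. By Parseval's identity, its risk is at most
$$(\|\Gamma_w\|+3\varepsilon)^2\,\sigma^2\,\frac t{t-n-d+1}.$$
Let $t\to\infty$ and then $\varepsilon\to0$.

### Part 2

For $w_j=h_j/W$, the error of (2) as an estimator of $\tau_w$ is again $e(S)/W$. So (3) holds. Letting $M\to\infty$ and using part 1 gives $\|\Gamma_w\|\le\pi/W\le\pi/\log n$.

For the converse we use Landau's coefficients [15], $\zeta_i=\binom{2i}i4^{-i}$ for $0\le i<n$. They are the first Taylor coefficients of $(1-z)^{-1/2}$, so $\sum_{p+i=j}\zeta_p\zeta_i=1$ for $j<n$. Hence $\zeta^\top\Gamma_w\zeta=\sum_jw_j=1$. By Stirling's formula, $\|\zeta\|^2\sim(\log n)/\pi$. Therefore $\|\Gamma_w\|\ge\{1-o(1)\}\pi/\log n$ for all weights that sum to one.

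### Part 3

Some power of two $\ell\le n$ satisfies $\sum_{\ell\le j<2\ell}w_j\ge1/(1+\log_2n)$. Let $b$ be constant on consecutive blocks of length $\ell$, with independent fair values in $\{0,1\}$. Let all post-treatment outcomes be zero.

The times $S+\ell,\dots,S+2\ell-1$ lie in at most two blocks, and these blocks begin after $S$. One of them carries weight at least $1/\{2(1+\log_2n)\}$ in $\tau_w$. Given the data, the values of the blocks that begin after $S$ are still independent and fair. The conditional variance of $\tau_w$ is therefore at least $1/\{16(1+\log_2n)^2\}$. ∎
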